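\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathscr D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bfi}{{\bf i}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bnd}{H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
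\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Morse--Maslov formula by rotation]{The Morse--Maslov Formula for Elliptic Operators by Rotation of the Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latushkin and Sukhtaiev expressed the change of the Morse index along a family of self-adjoint second order elliptic operators, with domains in $H^1(\Omega)$, as the Maslov index of a path of pairs of Lagrangian planes in $\bnd$. We give a short proof of their formula. When the boundary condition is rotated through a small angle, the resolvent decreases, and the min-max principle turns the sum defining the Maslov index into a telescoping one. Homotopy invariance, crossing forms and differentiability of the family are not used. We also show that the hypotheses of the theorem do not force the pairs to be Fredholm. Our proof does not need this property: it covers the non-Fredholm paths as well, once the defining sum is written in one-sided form.
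\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Two lines of work relate eigenvalue counts for elliptic operators to the Maslov index. The first equates the spectral flow with the Maslov index of Cauchy data spaces, see \cite{BF,BZ13,BZ18} and, for a recent version with finite deficiency indices and varying domains, \cite{HPW}. The second, developed in \cite{DJ,CJLS,CJM}, computes Morse indices from the Dirichlet and Neumann traces of weak solutions. Y.~Latushkin and S.~Sukhtaiev \cite{LS} joined the two. They considered a uniformly semibounded family $\cL^t_{\sD_t}$, $t\in[\alpha,\beta]$, of self-adjoint second order elliptic operators with general domains $\sD_t\subset H^1(\Omega)$. Their main result, \cite[Theorem 3.3]{LS}, is the formula
\begin{equation}\label{main}
\Mor\big(\cL^\alpha_{\sD_\alpha}\big)-\Mor\big(\cL^\beta_{\sD_\beta}\big)=\Mas\big((\cK_t,\cG_t)|_{t\in[\alpha,\beta]}\big).
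\end{equation}
Here $\cK_t$ consists of the traces of the weak solutions of $\cL^tu=0$, and $\cG_t$ is the closure of the set of traces of $\sD_t$.

The proof in \cite{LS}, like those in \cite{DJ,CJLS,CJM}, applies homotopy invariance on a rectangle in the $(\lambda,t)$-plane and evaluates two of its sides by crossing forms. It draws on the correspondence between extensions and Lagrangian planes, on the differentiability of the Cauchy data spaces proved in \cite{CJM}, on a uniform elliptic estimate, and on the Fredholm property of the pairs. An infinitesimal version of \eqref{main} was later obtained in \cite{LS2} by matching crossing forms with slopes of eigenvalues.

We prove \eqref{main} directly from the definition of the Maslov index, with none of these tools. Let $J$ be the complex structure of the boundary space. The Maslov index is minus the sum, over a partition of $[\alpha,\beta]$, of the increments of
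\[
m(t,\varepsilon)=\sum_{0<\theta\le\varepsilon}\dim\big(\cK_t\cap e^{-\theta J}\cG_t\big).
\]
Fix a large $\mu$, and let $R_{t,\theta}$ be the inverse of $\cL^t+\mu$ under the boundary condition $e^{-\theta J}\cG_t$. This operator is compact and decreases with $\theta$, and the terms of $m(t,\varepsilon)$ record its eigenvalues as they pass through $1/\mu$. Therefore
\begin{equation}\label{idea}
\Mor\big(\cL^t_{\sD_t}\big)=m(t,\varepsilon)+\#\{\text{eigenvalues of $R_{t,\varepsilon}$ greater than $1/\mu$}\}.
\end{equation}
The last term is constant on each interval of the partition, and \eqref{main} follows. From PDE theory we need only the trace theorem, Green's identity, G{\aa}rding's inequality, Rellich's theorem and unique continuation. The coefficients need only be continuous in $t$.

One point in the statement requires care. In \cite{LS} the Maslov index is defined for Fredholm pairs, and \cite[Theorem 3.2\,(ii)]{LS} asserts that $(\cK_t,\cG_t)$ is always such a pair. Example \ref{ex} shows that this can fail. We therefore rewrite the defining sum in a one-sided form, which has the same value for Fredholm pairs and remains meaningful without that property. We then prove \eqref{main} with no added hypothesis. In particular, it holds in the sense of \cite{LS} whenever its right-hand side is defined there.

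Several ingredients are borrowed. The rotation $e^{-\theta J}$ goes back to Arnold \cite{Arn}, and Cappell, Lee and Miller \cite{CLM} used it to treat degenerate endpoints. Counting eigenvalues by a monotone change of the boundary condition is familiar from work on Friedlander's inequalities \cite{Fr,AM}; see \cite{BPS,BCLS} for related counts with finite-dimensional boundary spaces. The reduction to the boundary and the inequality \eqref{pos} belong to the Birman--Krein--Vishik theory in the form given by Grubb \cite{Gr}. The operator \eqref{U} is a Robin-to-Robin map, cf.\ \cite{GM}, and \eqref{krein} is a case of the resolvent difference formula of \cite{LS2}. We prove each of these facts where it is used.

Section \ref{s2} contains the hypotheses and the definition of the Maslov index, and Section \ref{s3} contains the whole proof. Section \ref{s4}, on which the proof does not depend, concerns the Fredholm property.

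As for notation, scalar products are linear in the first argument, and $\Mor$ is the number of negative eigenvalues. Eigenvalues are always counted with multiplicity. Continuity of operators refers to the operator norm, and continuity of subspaces means continuity of the orthogonal projections. Results of \cite{LS} are quoted from the arXiv version of 2016.

\section{Elliptic operators and Lagrangian planes}\label{s2}

This section fixes the setting and lists the standard results that we use.

\subsection{Assumptions and standard facts}\label{s21}

\begin{hypothesis}\label{h1}
The set $\Omega\subset\R^n$, $n\ge2$, is open and bounded, with smooth boundary, and $\cI=[\alpha,\beta]$. The functions $a^t_{jk},a^t_j,a^t\in C^\infty(\overline\Omega)$ depend continuously on $t\in\cI$ in the norm of $L^\infty(\Omega)$. The function $a^t$ is real, $a^t_{jk}=\overline{a^t_{kj}}$, and there is $c>0$ such that $\sum_{j,k}a^t_{jk}(x)\xi_k\overline{\xi_j}\ge c|\xi|^2$ for all $x\in\overline\Omega$, $\xi\in\C^n$, $t\in\cI$.
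\end{hypothesis}

These coefficients define a differential expression and a Hermitian form on $H^1(\Omega)$,
\begin{align*}
\cL^t&:=-\sum_{j,k}\partial_ja^t_{jk}\partial_k+\sum_j\big(a^t_j\partial_j-\partial_j\overline{a^t_j}\big)+a^t,\\
\fl^t[u,v]&:=\sum_{j,k}\langle a^t_{jk}\partial_ku,\partial_jv\rangle_{L^2}+\sum_j\big(\langle a^t_j\partial_ju,v\rangle_{L^2}+\langle u,a^t_j\partial_jv\rangle_{L^2}\big)+\langle a^tu,v\rangle_{L^2}.
\end{align*}
Let $\cD^1_t:=\{u\in H^1(\Omega):\cL^tu\in L^2(\Omega)\}$, with the Hilbert norm $(\|u\|^2_{H^1}+\|\cL^tu\|^2_{L^2})^{1/2}$. We write $\fH:=H^{1/2}(\partial\Omega)$ and identify $H^{-1/2}(\partial\Omega)$ with $\fH$ by the Riesz isomorphism. The boundary space, its complex structure and its symplectic form are then
\[
\cX:=\fH\times\fH,\qquad J(f,g):=(-g,f),\qquad\omega(x,y):=\langle Jx,y\rangle_\cX .
\]
The operators $e^{\theta J}=\cos\theta+J\sin\theta$ are unitary and preserve $\omega$. A subspace of $\cX$ is a \emph{Lagrangian plane} if it equals its annihilator with respect to $\omega$.

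The embedding $\iota:H^1(\Omega)\to L^2(\Omega)$ is compact. The Dirichlet trace $\gamma:H^1(\Omega)\to\fH$ is bounded and onto, and $C_0^\infty(\Omega)$ is dense in its kernel. The weak conormal derivative is the bounded operator $\gamma_N^t:\cD^1_t\to\fH$ determined by Green's identity
\begin{equation}\label{G1}
\fl^t[u,v]=\langle\cL^tu,v\rangle_{L^2}+\langle\gamma^t_Nu,\gamma v\rangle_\fH,\qquad u\in\cD^1_t,\ v\in H^1(\Omega).
\end{equation}
For these facts see \cite[Chapter 3 and Lemma 4.3]{Mc}. With $\Tr_tu:=(\gamma u,\gamma^t_Nu)$, identity \eqref{G1} gives
\begin{equation}\label{G2}
\langle\cL^tu,v\rangle_{L^2}-\langle u,\cL^tv\rangle_{L^2}=\omega(\Tr_tu,\Tr_tv),\qquad u,v\in\cD^1_t .
\end{equation}

As in \cite{LS}, we use uniqueness for the Cauchy problem:
\begin{equation}\label{UCP}
u\in\cD^1_t,\quad\cL^tu=0,\quad\Tr_tu=0\qquad\Longrightarrow\qquad u=0 .
\end{equation}
Indeed, extend the coefficients smoothly to a neighborhood of $\overline\Omega$. By \eqref{G1}, the extension of $u$ by zero solves the equation there, and the principal coefficients $\operatorname{Re}a^t_{jk}$ of the equation are real. Aronszajn's theorem \cite{Aro} now applies. It says that if a solution of a second order elliptic equation with smooth coefficients and real principal part vanishes on a nonempty open subset of a connected open set, then it vanishes on the whole set.

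\begin{hypothesis}\label{h2}
For each $t\in\cI$ the restriction $\cL^t_{\sD_t}$ of $\cL^t$ to a subspace $\sD_t\subset\cD^1_t$ is self-adjoint in $L^2(\Omega)$ and has no essential spectrum in $(-\infty,0]$. There is $\lambda_\infty<0$ such that none of these operators has an eigenvalue in $(-\infty,\lambda_\infty]$. The subspaces $\cG_t:=\overline{\Tr_t(\sD_t)}$ form a continuous path of Lagrangian planes in $\cX$.
\end{hypothesis}

Hypotheses \ref{h1} and \ref{h2} are those of \cite[Theorem 3.3]{LS}, except that the coefficients are assumed there to be $C^1$ in $t$.

\subsection{The Maslov index}\label{s22}

We recall the definition used in \cite[Section 2.3]{LS}, which comes from \cite{Ph,BF,Fu,BZ13}. The space $\cX$ is the orthogonal sum of $\cX_\pm:=\ker(J\mp\bfi)=\{(h,\mp\bfi h):h\in\fH\}$, and the component of $(f,g)$ in $\cX_\pm$ has $h=(f\pm\bfi g)/2$. The Lagrangian planes are exactly the graphs of the unitary operators $U:\cX_-\to\cX_+$. The projection onto such a graph is $\frac12\left(\begin{smallmatrix}I&U^*\\U&I\end{smallmatrix}\right)$, so a path of planes is continuous if and only if the path of unitaries is.

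Let $\cF_t,\cG_t$, $t\in\cI$, be continuous paths of Lagrangian planes, with unitaries $U_t,V_t$. Put
\begin{equation}\label{dm}
d(t,\theta):=\dim\big(\cF_t\cap e^{-\theta J}\cG_t\big),\qquad m(t,\varepsilon):=\sum_{0<\theta\le\varepsilon}d(t,\theta).
\end{equation}
The index of the two paths is defined by comparing $\cF_t\oplus\cG_t$ with the diagonal in $(\cX\oplus\cX,\omega\oplus(-\omega))$. The unitary of the former, composed with the inverse of the unitary of the latter, is
\[
W_t(z,y)=(U_ty,V_t^{-1}z),\qquad(z,y)\in\cX_+\oplus\cX_- .
\]
The equation $W_t(z,y)=e^{-\bfi\theta}(z,y)$ means that $z=e^{-\bfi\theta}V_ty$ and $U_ty=e^{-2\bfi\theta}V_ty$. Since $e^{-\theta J}\cG_t$ is the graph of $e^{-2\bfi\theta}V_t$, we have $\dim\ker(W_t-e^{-\bfi\theta})=d(t,\theta)$.

Suppose that the pairs $(\cF_t,\cG_t)$ are Fredholm, that is, the intersection has finite dimension and the sum is closed and has finite codimension. Then $W_t-I$ is a Fredholm operator. Hence there are points $\alpha=t_0<\dots<t_p=\beta$ and numbers $\varepsilon_j>0$, as small as we wish, such that for $t\in[t_{j-1},t_j]$ we have $e^{\pm\bfi\varepsilon_j}\notin\Spec(W_t)$ and the spectral projection of $W_t$ for the arc $\{e^{\bfi\theta}:|\theta|\le\varepsilon_j\}$ has finite rank. The Maslov index is the number
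\[
\sum_{j=1}^p\big(k(t_j,\varepsilon_j)-k(t_{j-1},\varepsilon_j)\big),\qquad k(t,\varepsilon):=\sum_{0\le\theta\le\varepsilon}\dim\ker(W_t-e^{\bfi\theta}),
\]
which does not depend on these choices. The spectral projection is continuous on $[t_{j-1},t_j]$, so its rank $k(t,\varepsilon_j)+m(t,\varepsilon_j)$ is constant there. Thus
\begin{equation}\label{Mas}
\Mas\big((\cF_t,\cG_t)|_{t\in\cI}\big)=\sum_{j=1}^p\big(m(t_{j-1},\varepsilon_j)-m(t_j,\varepsilon_j)\big).
\end{equation}

\begin{definition}\label{def}
A \emph{$\delta$-partition} consists of points $\alpha=t_0<\dots<t_p=\beta$ and numbers $\varepsilon_j\in(0,\delta]$ such that $d(t,\varepsilon_j)=0$ and $m(t,\varepsilon_j)<\infty$ for $t\in[t_{j-1},t_j]$. If the pairs are not all Fredholm, we take \eqref{Mas} as the definition of the Maslov index, provided that $\delta$-partitions exist for every $\delta>0$ and that, for small $\delta$, they all give the same sum.
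\end{definition}

\section{The index formula for second order elliptic operators}\label{s3}

Hypotheses \ref{h1} and \ref{h2} are in force in this section. We first put the equation in operator form, then rotate the boundary condition, and finally count eigenvalues.

\subsection{Traces of weak solutions}

By G{\aa}rding's inequality we can fix $\mu\ge-\lambda_\infty$ so large that the bounded operators $A_t$ in $H^1(\Omega)$ given by
\[
\langle A_tu,v\rangle_{H^1}=\fl^t[u,v]+\mu\langle u,v\rangle_{L^2},\qquad t\in\cI,
\]
are positive and invertible. They are continuous in $t$. By Hypothesis \ref{h2}, the operators $\cL^t_{\sD_t}+\mu$ are positive and invertible as well. For $u\in H^1(\Omega)$, $w\in L^2(\Omega)$ and $g\in\fH$, identity \eqref{G1} shows that
\begin{equation}\label{weak}
(\cL^t+\mu)u=w\ \text{ and }\ \gamma_N^tu=g\qquad\Longleftrightarrow\qquad A_tu=\iota^*w+\gamma^*g .
\end{equation}
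The first lemma is needed only to give a meaning to the right-hand side of \eqref{main}.

\begin{lemma}\label{lK}
The subspaces $\cK_t:=\Tr_t\{u\in H^1(\Omega):\cL^tu=0\}$ form a continuous path of Lagrangian planes.
\end{lemma}

\begin{proof}
Let $B_t:=A_t-\mu\iota^*\iota$. By \eqref{weak}, $\cK_t=\{(\gamma u,g):B_tu=\gamma^*g\}$. If $(B_t\pm\bfi\gamma^*\gamma)u=0$, then pairing with $u$ and taking imaginary parts gives $\gamma u=0$. Hence $B_tu=0$, and $u=0$ by \eqref{UCP}. Being injective compact perturbations of the coercive operators $A_t\pm\bfi\gamma^*\gamma$, the operators $B_t\pm\bfi\gamma^*\gamma$ are invertible.

If $\gamma u\mp\bfi g=h$, then the equation $B_tu=\gamma^*g$ reads $(B_t\pm\bfi\gamma^*\gamma)u=\pm\bfi\gamma^*h$. So both maps $(f,g)\mapsto f\mp\bfi g$ are bijections of $\cK_t$ onto $\fH$. On $\cK_t$ the number $\langle g,f\rangle=\langle B_tu,u\rangle$ is real, whence $\|f-\bfi g\|=\|f+\bfi g\|$. Thus $\cK_t$ is the Lagrangian plane with the unitary $f-\bfi g\mapsto f+\bfi g$. This unitary equals
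\begin{equation}\label{U}
2\bfi\gamma(B_t+\bfi\gamma^*\gamma)^{-1}\gamma^*-I,
\end{equation}
which is continuous in $t$.
\end{proof}

Since $\gamma$ is onto, $\gamma A_t^{-1}\gamma^*$ is positive and invertible. Define the bounded operators
\[
N_t:=(\gamma A_t^{-1}\gamma^*)^{-1},\qquad Q_t:=N_t\gamma A_t^{-1}\iota^*,\qquad T_t(f,g):=N_tf-g,
\]
all continuous in $t$; the first is the Dirichlet-to-Neumann map of $\cL^t+\mu$. Solving \eqref{weak} for $u$ and applying $N_t\gamma$, we obtain
\begin{equation}\label{red}
\begin{cases}(\cL^t+\mu)u=w,\\ \Tr_tu=(f,g)\end{cases}
\quad\Longleftrightarrow\qquad
\begin{cases}u=A_t^{-1}(\iota^*w+\gamma^*g),\\ T_t(f,g)=Q_tw.\end{cases}
\end{equation}

\subsection{Rotated boundary conditions and their resolvents}

Fix $\theta_0\in(0,\pi/2)$ such that $\cos\theta_0-\|N_t\|\sin\theta_0\ge1/2$ for all $t\in\cI$, and put $R_{t,0}:=(\cL^t_{\sD_t}+\mu)^{-1}$.

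\begin{lemma}\label{lR}
For $t\in\cI$, $\theta\in(0,\theta_0]$ and $w\in L^2(\Omega)$ the problem
\begin{equation}\label{bvp}
(\cL^t+\mu)u=w,\qquad\Tr_tu\in e^{-\theta J}\cG_t,
\end{equation}
has a unique solution $u=:R_{t,\theta}w$ in $\cD^1_t$. The operators $R_{t,\theta}$, $0\le\theta\le\theta_0$, are compact and self-adjoint in $L^2(\Omega)$. They are continuous in $(t,\theta)\in\cI\times(0,\theta_0]$ and, for each fixed $t$, in $\theta\in[0,\theta_0]$. Moreover,
\begin{equation}\label{mono}
\frac{d}{d\theta}\langle R_{t,\theta}w,w\rangle_{L^2}=-\|\Tr_tR_{t,\theta}w\|^2_\cX,\qquad0<\theta\le\theta_0 .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $t$.

{\bf Step 1.} We show that
\begin{equation}\label{pos}
\langle Nf-g,f\rangle\ge0\qquad\text{for all }(f,g)\in\cG .
\end{equation}
It suffices to take $(f,g)=\Tr u$ with $u\in\sD$. By \eqref{G2} and self-adjointness, $C_0^\infty(\Omega)\subset\sD$. Hence, for $v\in u+C_0^\infty(\Omega)$,
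\[
\langle Av,v\rangle_{H^1}-\langle g,f\rangle=\langle(\cL_\sD+\mu)v,v\rangle_{L^2}\ge0 .
\]
By density, the left-hand side is nonnegative for every $v\in H^1(\Omega)$ with $\gamma v=f$. The choice $v=A^{-1}\gamma^*Nf$ gives \eqref{pos}.

{\bf Step 2.} We solve \eqref{bvp}. For $0<\theta\le\theta_0$ the operator $S:=\cos\theta-N\sin\theta$ satisfies $1/2\le S\le1$. Therefore
\[
N_\theta:=S^{-1}(N\cos\theta+\sin\theta)=N+S^{-1}(I+N^2)\sin\theta
\]
is self-adjoint, bounded uniformly in $\theta$, and $N_\theta\ge N+\sin\theta$. For $(f,g)\in\cG$, a direct computation and \eqref{pos} give
\[
Te^{-\theta J}(f,g)=S(N_\theta f-g),\qquad\langle N_\theta f-g,f\rangle\ge\|f\|^2\sin\theta .
\]
So $\|f\|\sin\theta\le\|N_\theta f-g\|$. Writing $g=N_\theta f-(N_\theta f-g)$, we conclude that
\begin{equation}\label{est}
\theta\|y\|\le C\|Te^{-\theta J}y\|,\qquad y\in\cG,
\end{equation}
with $C$ independent of $\theta$. Thus $Te^{-\theta J}:\cG\to\fH$ is injective and has closed range. Suppose $h$ is orthogonal to $N_\theta f-g$ for all $(f,g)\in\cG$. This says that $y=(h,N_\theta h)$ lies in the annihilator of $\cG$, which is $\cG$. As $Te^{-\theta J}y=0$, we get $h=0$. Hence $Te^{-\theta J}:\cG\to\fH$ is bijective.

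Let $P$ be the orthogonal projection onto $\cG$, and $Z:=Te^{-\theta J}P$. The only solution $y\in\cG$ of $Te^{-\theta J}y=Qw$ is $y=Y_\theta w$, where $Y_\theta:=Z^*(ZZ^*)^{-1}Q$. By \eqref{red}, problem \eqref{bvp} has the unique solution
\[
R_\theta w=\iota A^{-1}(\iota^*w+\gamma^*g),\qquad\text{where }(f,g)=e^{-\theta J}Y_\theta w .
\]
These formulas show that $R_\theta$ is compact and that $Y_\theta$, $R_\theta$ are continuous on $\cI\times(0,\theta_0]$. By the closed graph theorem $R_0$ is bounded from $L^2(\Omega)$ to $\cD^1$, so $R_0$ is compact and $Y_0:=\Tr R_0$ is bounded. For every $\theta\in[0,\theta_0]$ the operator $Y_\theta$ takes values in $\cG$, and
\[
\Tr R_\theta=e^{-\theta J}Y_\theta,\qquad Te^{-\theta J}Y_\theta=Q .
\]

{\bf Step 3.} We compare two angles $\theta,\sigma\in[0,\theta_0]$. For $y,y'\in\cG$ we have $\langle Jy,y'\rangle=0$, and so $\omega(e^{-\theta J}y,e^{-\sigma J}y')=-\sin(\sigma-\theta)\langle y,y'\rangle$. Hence \eqref{G2} with $u=R_\theta w$ and $v=R_\sigma w'$ yields
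\begin{equation}\label{krein}
R_\sigma^*-R_\theta=-\sin(\sigma-\theta)\,Y_\sigma^*Y_\theta .
\end{equation}
Taking $\sigma=\theta$ proves self-adjointness. Dividing by $\sigma-\theta$ and letting $\sigma\to\theta>0$ proves \eqref{mono}. Finally, $Te^{-\theta J}(Y_\theta-Y_0)=T(I-e^{-\theta J})Y_0$ has norm $O(\theta)$. By \eqref{est}, $Y_\theta$ stays bounded as $\theta\downarrow0$, and \eqref{krein} gives $R_\theta\to R_0$.
\end{proof}

\subsection{The Morse index via the Maslov index}

\begin{theorem}\label{thm}
Assume Hypotheses \ref{h1} and \ref{h2}. Then the Morse indices below are finite, the Maslov index is defined, and
\[
\Mor\big(\cL^\alpha_{\sD_\alpha}\big)-\Mor\big(\cL^\beta_{\sD_\beta}\big)=\Mas\big((\cK_t,\cG_t)|_{t\in\cI}\big).
\]
\end{theorem}

\begin{proof}
We use the notation \eqref{dm} with $\cF_t=\cK_t$. Let $r_1(t,\theta)\ge r_2(t,\theta)\ge\dots$ be the positive eigenvalues of $R_{t,\theta}$, followed by zeros if there are only finitely many. By Lemma \ref{lR} and the min-max principle, each $r_k$ is continuous and nonincreasing in $\theta\in[0,\theta_0]$, and continuous in $t$ when $\theta>0$. The number
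\[
\fn(t,\theta):=\#\{k:r_k(t,\theta)>1/\mu\}
\]
is finite, and $\fn(t,0)=\Mor(\cL^t_{\sD_t})$. For $\theta>0$, the equation $R_{t,\theta}w=w/\mu$ means that $w\in\cD^1_t$, $\cL^tw=0$ and $\Tr_tw\in e^{-\theta J}\cG_t$. Hence, by \eqref{UCP},
\begin{equation}\label{ker}
d(t,\theta)=\dim\ker(R_{t,\theta}-1/\mu)=\#\{k:r_k(t,\theta)=1/\mu\},\qquad0<\theta\le\theta_0 .
\end{equation}

{\bf Step 1.} Fix $t$. We claim that $r_k(t,\cdot)$ takes the value $1/\mu$ at most once. Suppose it does so at $\theta$ and at $\sigma>\theta$. Choose a unit vector $w$ in the span of the first $k$ eigenvectors of $R_{t,\sigma}$ that is orthogonal to the first $k-1$ eigenvectors of $R_{t,\theta}$. Then
\[
1/\mu\le\langle R_{t,\sigma}w,w\rangle\le\langle R_{t,\theta}w,w\rangle\le1/\mu .
\]
Equality in the first place forces $R_{t,\sigma}w=w/\mu$, so $\cL^tw=0$. Equality in the second place and \eqref{mono} force $\Tr_tR_{t,\sigma}w=0$, so $\Tr_tw=0$. This contradicts \eqref{UCP} and proves the claim.

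By \eqref{ker} and the claim, $m(t,\varepsilon)$ is the number of indices $k$ with $r_k(t,0)>1/\mu\ge r_k(t,\varepsilon)$. This is \eqref{idea}:
\begin{equation}\label{count}
m(t,\varepsilon)=\Mor\big(\cL^t_{\sD_t}\big)-\fn(t,\varepsilon),\qquad t\in\cI,\quad0<\varepsilon\le\theta_0 .
\end{equation}

{\bf Step 2.} By \eqref{count}, $m(t,\theta_0)$ is finite. So for each $t$ there are arbitrarily small $\varepsilon>0$ with $d(t,\varepsilon)=0$. By \eqref{ker} this equality means that $1/\mu\notin\Spec(R_{t,\varepsilon})$, a condition which is open in $t$. Since $\cI$ is compact, $\delta$-partitions exist for every $\delta>0$.

Take any $\theta_0$-partition. On $[t_{j-1},t_j]$ the continuous functions $r_k(\cdot,\varepsilon_j)$ omit the value $1/\mu$, so $\fn(\cdot,\varepsilon_j)$ is constant there. By \eqref{count}, the $j$th term of \eqref{Mas} equals
\[
\Mor\big(\cL^{t_{j-1}}_{\sD_{t_{j-1}}}\big)-\Mor\big(\cL^{t_j}_{\sD_{t_j}}\big).
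\]
Summation over $j$ completes the proof.
\end{proof}

\section{The Fredholm property and the Maslov index}\label{s4}

We now explain why Definition \ref{def} is needed, and we relate it to the usual index.

\begin{example}\label{ex}
Here we do not identify $H^{-1/2}(\partial\Omega)$ with $\fH$, and we use the ordinary inclusion $H^{1/2}(\partial\Omega)\subset H^{-1/2}(\partial\Omega)$. Let $\cL=-\Delta$, let $Ef$ be the harmonic extension of $f\in H^{1/2}(\partial\Omega)$, and put $Mf:=\gamma_NEf$. Then $\cK$ is the graph of $M$. Set
\[
\cG:=\{(f,Mf-f):f\in H^{1/2}(\partial\Omega)\},\qquad\sD:=\{u\in\cD^1:\Tr u\in\cG\}.
\]
The plane $\cG$ is Lagrangian, being the graph of a bounded Hermitian operator from $H^{1/2}(\partial\Omega)$ to its dual. By \eqref{G2}, $\cL_\sD$ is symmetric.

Recall that $-\Delta$ maps $H^2(\Omega)\cap H_0^1(\Omega)$ onto $L^2(\Omega)$, and that $\gamma_N$ maps the same space onto $H^{1/2}(\partial\Omega)$. For $v$ in this space and $f:=-\gamma_Nv$, the function $u=v+Ef$ satisfies $\Delta u=\Delta v$ and $\Tr u=(f,Mf-f)$. Hence $\Tr(\sD)=\cG$, and $\cL_\sD$ is onto and therefore self-adjoint. Its resolvent is compact because $\sD\subset H^1(\Omega)$. For $u\in\sD$ and $f=\gamma u$, Dirichlet's principle gives
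\[
\langle-\Delta u,u\rangle_{L^2}=\|\nabla u\|^2_{L^2}-\|\nabla Ef\|^2_{L^2}+\|f\|^2_{L^2(\partial\Omega)}\ge0 .
\]
So the constant family $\cL_\sD$ satisfies all hypotheses of \cite[Theorem 3.3]{LS}. However,
\[
\cK+\cG=\{(f,g):g-Mf\in H^{1/2}(\partial\Omega)\}
\]
is a proper dense subspace of $\bnd$, and the pair $(\cK,\cG)$ is not Fredholm. The proof of \cite[Theorem 3.2\,(ii)]{LS} computes the codimension of $\cK+\cG$ from its annihilator, which gives only the codimension of the closure.
\end{example}

\begin{remark}
The index in Theorem \ref{thm} is always the usual Maslov index of a slightly rotated path. Let $0<\theta<\theta_0$. By Step 2 of the proof of Lemma \ref{lR}, $\cX$ is the direct sum of $e^{-\theta J}\cG_t$ and the plane $\ker T_t$. The unitary of $\ker T_t$ is \eqref{U} with $A_t$ in place of $B_t$, so it differs from that of $\cK_t$ by a compact operator. Two Lagrangian planes form a Fredholm pair exactly when the difference of their unitaries is a Fredholm operator \cite{BZ13}. Hence the pairs $(\cK_t,e^{-\theta J}\cG_t)$ are Fredholm. By \eqref{count}, their counting function \eqref{dm} is $\fn(t,\theta)-\fn(t,\theta+\varepsilon)$ for $\varepsilon\le\theta_0-\theta$, so the same telescoping gives their index as $\fn(\alpha,\theta)-\fn(\beta,\theta)$. Since $m(\alpha,\theta)=m(\beta,\theta)=0$ for small $\theta$,
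\[
\Mas\big((\cK_t,\cG_t)|_{t\in\cI}\big)=\Mas\big((\cK_t,e^{-\theta J}\cG_t)|_{t\in\cI}\big)\qquad\text{for all small }\theta>0 .
\]
\end{remark}

\begin{thebibliography}{BCLS}

\bibitem[AM]{AM} W.~Arendt and R.~Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. {\bf 11} (2012), 2201--2212.

\bibitem[Arn]{Arn} V.~I.~Arnold, \emph{Characteristic class entering in quantization conditions}, Funct. Anal. Appl. {\bf 1} (1967), 1--13.

\bibitem[Aro]{Aro} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957), 235--249.

\bibitem[BPS]{BPS} R.~Band, M.~Prokhorova and G.~Sofer, \emph{Spectral flow and Robin domains on metric graphs}, arXiv:2505.02039.

\bibitem[BCLS]{BCLS} G.~Berkolaiko, G.~Cox, Y.~Latushkin and S.~Sukhtaiev, \emph{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator}, arXiv:2311.06701.

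\bibitem[BF]{BF} B.~Boo{\ss}-Bavnbek and K.~Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. {\bf 21} (1998), 1--34.

\bibitem[BZ1]{BZ13} B.~Boo{\ss}-Bavnbek and C.~Zhu, \emph{The Maslov index in weak symplectic functional analysis}, Ann. Global Anal. Geom. {\bf 44} (2013), 283--318.

\bibitem[BZ2]{BZ18} B.~Boo{\ss}-Bavnbek and C.~Zhu, \emph{The Maslov index in symplectic Banach spaces}, Mem. Amer. Math. Soc. {\bf 252} (2018), no.~1201.

\bibitem[CLM]{CLM} S.~Cappell, R.~Lee and E.~Miller, \emph{On the Maslov index}, Comm. Pure Appl. Math. {\bf 47} (1994), 121--186.

\bibitem[CJLS]{CJLS} G.~Cox, C.~K.~R.~T.~Jones, Y.~Latushkin and A.~Sukhtayev, \emph{The Morse and Maslov indices for multidimensional Schr\"odinger operators with matrix-valued potentials}, Trans. Amer. Math. Soc. {\bf 368} (2016), 8145--8207.

\bibitem[CJM]{CJM} G.~Cox, C.~K.~R.~T.~Jones and J.~Marzuola, \emph{A Morse index theorem for elliptic operators on bounded domains}, Comm. Partial Differential Equations {\bf 40} (2015), 1467--1497.

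\bibitem[DJ]{DJ} J.~Deng and C.~K.~R.~T.~Jones, \emph{Multi-dimensional Morse index theorems and a symplectic view of elliptic boundary value problems}, Trans. Amer. Math. Soc. {\bf 363} (2011), 1487--1508.

\bibitem[Fr]{Fr} L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. {\bf 116} (1991), 153--160.

\bibitem[Fu]{Fu} K.~Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the Maslov index}, J. Geom. Phys. {\bf 51} (2004), 269--331.

\bibitem[GM]{GM} F.~Gesztesy and M.~Mitrea, \emph{Robin-to-Robin maps and Krein-type resolvent formulas for Schr\"odinger operators on bounded Lipschitz domains}, arXiv:0803.3072.

\bibitem[Gr]{Gr} G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa (3) {\bf 22} (1968), 425--513.

\bibitem[HPW]{HPW} X.~Hu, A.~Portaluri and L.~Wu, \emph{Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, arXiv:2611.39470.

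\bibitem[LS1]{LS} Y.~Latushkin and S.~Sukhtaiev, \emph{The Maslov index and the spectra of second order elliptic operators}, arXiv:1610.09765; Adv. Math. {\bf 329} (2018), 422--486.

\bibitem[LS2]{LS2} Y.~Latushkin and S.~Sukhtaiev, \emph{First-order asymptotic perturbation theory for extensions of symmetric operators}, arXiv:2012.00247.

\bibitem[Mc]{Mc} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem[Ph]{Ph} J.~Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. {\bf 39} (1996), 460--467.

\end{thebibliography}

\end{document}
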